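\documentclass[12pt,a4paper]{article}
\usepackage[left=1.2in,right=1.2in,top=.8in,bottom=.8in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ext}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of H\"older stability for an inverse problem for semi-linear wave equations on Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

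\begin{document}
\maketitle

\begin{abstract}
Lassas, Liimatainen, Potenciano-Machado and Tyni showed that the potential $q$ in
$\square_g u+qu^m=0$, $m\geq 4$, depends in a H\"older way on the Dirichlet-to-Neumann
map on a globally hyperbolic Lorentzian manifold, with no assumptions on convexity or on
intersections of geodesics. We give a short proof of their theorem, with a slightly larger
exponent. The main point is that a single backward wave can be made non-zero at a given
point and identically zero wherever the probing waves may form caustics or meet again.
Classical geometric optics then suffices, and neither Gaussian beams nor separation
matrices are needed.
\end{abstract}

\section{Introduction}

Let $(N,g)$ be a smooth globally hyperbolic Lorentzian manifold of dimension $n+1$,
$n\geq2$. By \cite{BS} we may write
\[
 N=\R\times M,\qquad g=-\beta(t,x')\,dt^2+h(t,x'),
\]
with $\beta>0$ and with $h(t,\cdot)$ Riemannian on $M$. Fix $T>0$ and a compact
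$n$-dimensional submanifold $\Omega\subset M$ with smooth non-empty boundary, and put
\[
 X=[0,T]\times\Omega,\qquad \Sigma=[0,T]\times\p\Omega .
\]
With $\square_g=-\dv\nabla$ and an integer $m\geq4$, we study the equation
\begin{equation}\label{eq:main}
\begin{cases}
 \square_g u+qu^m=0 &\text{in } X,\\
 u=f &\text{on } \Sigma,\\
 u=\p_tu=0 &\text{on } \{0\}\times\Omega .
\end{cases}
\end{equation}
For $s+1>(n+1)/2$ and small $f\in H_0^{s+1}(\Sigma)$, let $u_f\in H^{s+1}(X)$ be the small
solution. The Dirichlet-to-Neumann (DN) map is $\Lambda(f)=\p_\nu u_f|_\Sigma$, where $\nu$
is the outward unit normal. The question is how stably $\Lambda$ determines $q$.

The use of non-linear interaction of waves in such problems, now called higher order
linearization, goes back to Kurylev, Lassas and Uhlmann \cite{KLU}. It was applied to
non-linear coefficients in \cite{LUW}, and Feizmohammadi and Oksanen \cite{FO} combined it
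with Gaussian beams. Uniqueness from boundary data was proved under geometric assumptions in
\cite{HUZ1,HUZ2}, and from partial boundary data in \cite{LW}. Stability estimates were
obtained for \eqref{eq:main} in Minkowski space in \cite{LLPT1}, and for lower order terms
of a cubic equation in \cite{CLZ}.

Stability in the general setting above is due to Lassas, Liimatainen, Potenciano-Machado
and Tyni \cite{LLPT2}, and we know of no other proof in this generality. Their argument
uses finite differences of $\Lambda$, smooth families of Gaussian beams, and geodesics that
cross $\Sigma$ transversally. Repeated intersections of geodesics are handled by bounding
their number and inverting separation matrices, which are drawn from a finite separation
filter. The proof below needs none of these constructions.

\subsection{Main results}

As in \cite{LLPT2}, the potential is recovered on an arbitrary compact set
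\[
 W\subset I^+(\Sigma)\cap I^-(\Sigma)\cap X ,
\]
which may meet $\Sigma$. Functions are complex valued, as they are there. Real boundary
values are treated in Remark~\ref{rem:real}.

\begin{theorem}[Stability estimate]\label{thm:main}
Let $m\geq4$ be an integer, let $s\in\N$ satisfy $s+1>(n+1)/2$, and let $r\leq s$ be real.
Given $c,\eps_0,L>0$, there is $C>0$ with the following property. Let
$q_1,q_2\in C^{s+1}(X)$ have norms at most $c$, and let $\Lambda_1,\Lambda_2$ be their DN
maps. If $\delta\in(0,L)$ and
\begin{equation}\label{eq:hyp}
 \norm{\Lambda_1(f)-\Lambda_2(f)}_{H^r(\Sigma)}\leq\delta
 \quad\text{whenever } f\in H_0^{s+1}(\Sigma),\ \norm{f}_{H^{s+1}(\Sigma)}\leq\eps_0,
\end{equation}
then
\[
 \norm{q_1-q_2}_{L^\infty(W)}\leq C\delta^{1/D},\qquad D=8s-n+13 .
\]
\end{theorem}

The main theorem of \cite{LLPT2} (Theorem 1 of the arXiv version) is this statement with
the exponent
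\begin{equation}\label{eq:sigma}
 \sigma(s,m)=\frac{8(m-1)}{2m(m-1)D+2m-1}<\frac{4}{mD}\leq\frac1D .
\end{equation}
It follows from Theorem~\ref{thm:main}, because
$\delta^{1/D}\leq L^{1/D-\sigma}\delta^{\sigma}$. Letting $\delta\to0$ also gives
uniqueness.

\begin{corollary}[Uniqueness]
If $\Lambda_1(f)=\Lambda_2(f)$ for all small $f$, then $q_1=q_2$ on $W$.
\end{corollary}

\subsection{Sketch of the proof of Theorem \ref{thm:main}}

Solutions of \eqref{eq:main} depend holomorphically on $f$. Cauchy's inequality therefore
bounds
\[
 \int_X(q_1-q_2)\,v_0v_1\cdots v_m\,dV_g
\]
by a multiple of $\delta$, where $v_1,\dots,v_m$ are linear waves vanishing near $t=0$ and
$v_0$ is a linear wave vanishing near $t=T$. Since $r$ may be very negative, $v_0$ has to
stay fixed as $\delta\to0$.

Given $p\in W$, we choose three null geodesics through $p$ that have no cut points between
$p$ and the exterior of $X$. Two of them, $\gamma_1$ and $\gamma_2$, arrive at $p$, and the
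third leaves it. Along $\gamma_1$ and $\gamma_2$ we send waves $v_1,v_2$ of small width.
Geometric optics with a real phase describes these waves until slightly after $p$. Beyond
that they may focus, reflect and meet again. However, all of this happens in the causal
future of two small sets just after $p$, and that future misses the third geodesic. A wave
$v_0$ sent backwards along the third geodesic vanishes there by finite speed of
propagation. On the support of $v_0$, the product $\abs{v_1v_2}^2$ is thus a single
non-negative bump up to a small error. Moving the amplitudes moves the bump, while the
phases and $v_0$ stay the same, so uniformity near $p$ is automatic.

Several ingredients come from earlier work. The integral above, the product
$v_1v_2\overline{v}_1\overline{v}_2$ and the use of fixed waves for the other factors are
taken from \cite{LLPT2}. Geodesics without cut points and shortcut arguments appear in
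\cite{KLU,FO,LLPT2}. In \cite{LLPT2} they give backward beams that avoid finitely many
prescribed points, and in \cite{KLU} caustics are avoided by working outside the causal
future of the cut points. The amplitude recursion is classical; compare
\cite[Section 2]{FO}. Holomorphic dependence on boundary values has been used for elliptic
equations, for example in \cite{KrU}. What we add is the exact vanishing of one fixed $v_0$
on the whole uncontrolled region, and the use of Cauchy's inequality in place of finite
differences.

\subsection{Lorentzian geometry tools}

We write $x\ll z$ if a future-directed timelike curve runs from $x$ to $z$, and $x\leq z$ if
a future-directed causal curve does or $x=z$. Curves are piecewise smooth. The corresponding
futures and pasts are denoted by $I^\pm$ and $J^\pm$. We use two textbook facts.
\begin{itemize}
\item[(G1)] The relation $\ll$ is open and the relation $\leq$ is closed in $N\times N$
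\cite[Lemmas 14.3 and 14.22]{ON}.
\item[(G2)] If $x\not\ll z$, then every future-directed causal curve from $x$ to $z$ is a
reparametrized unbroken null geodesic, and none of its interior points is conjugate to $x$
or to $z$ along it \cite[Proposition 10.46 and Theorem 10.51]{ON}.
\end{itemize}

Let $\Ext=(0,T)\times(M\setminus\Omega)$, and let $p\in X$. An \emph{incoming ray} at $p$ is
a future-directed null geodesic $\gamma$, defined on an open interval containing $[0,1]$,
such that
\[
 \gamma(0)\in\Ext,\qquad \gamma(1)=p,\qquad
 \gamma(-\eps)\not\ll p\ \text{ for some }\eps>0 .
\]
An \emph{outgoing ray} is the time-reversed notion: it is past-directed,
$\gamma(0)\in\Ext$, $\gamma(1)=p$ and $p\not\ll\gamma(-\eps)$. Rays may touch or cross
$\Sigma$ in any way. Rays of both kinds have the following properties.
\begin{itemize}
\item[(R1)] For $0\leq\rho<1$, the ray is the only causal curve joining $\gamma(\rho)$ and
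$p$, up to parametrization.
\item[(R2)] For $0<\rho\leq1$, the points $\gamma(0)$ and $\gamma(\rho)$ are not conjugate
along $\gamma$.
\end{itemize}
We check this for an incoming ray. For (R1), let the curve be preceded by
$\gamma|_{[-\eps,\rho]}$. The result is an unbroken geodesic by (G2), so it coincides with
$\gamma$. For (R2), note that $\gamma(-\eps)\not\ll\gamma(\rho)$, since otherwise a causal
curve from $\gamma(-\eps)$ to $p$ would have a timelike part. Now apply (G2) to
$\gamma|_{[-\eps,\rho]}$, which has $\gamma(0)$ as an interior point.

\subsection{Preliminary definitions}

We put $k=s+1$, so that $k\geq2$ and $D=8k-n+5$. Since $k>(n+1)/2$, the space $H^k(X)$ is a
Banach algebra and embeds in $C(X)$. We write $\Sigma^\circ=(0,T)\times\p\Omega$, and
$H_0^k(\Sigma)$ is the closure of $C_c^\infty(\Sigma^\circ)$ in $H^k(\Sigma)$. Distances and
balls refer to a fixed Riemannian metric on $N$. The letter $C$ stands for positive
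constants that never depend on $q_1$, $q_2$ or $\delta$.

\subsection*{Structure of the paper}

Section~\ref{sec:forward} derives the integral estimate. Section~\ref{sec:beams} constructs
waves along one ray, and Section~\ref{sec:rays} selects the three rays. The theorem is
proved in Section~\ref{sec:proof}. Apart from (G1) and (G2), the only substantial result we
import is the well-posedness of the linear Dirichlet problem. For completeness, finite
speed of propagation is verified in Appendix~\ref{app:speed}.

\section{The forward problem and an integral estimate}\label{sec:forward}

\begin{proposition}[Linear equation]\label{prop:linear}
Let $l\geq1$ be an integer and $0<t_0<T$. If $F\in H^{l-1}(X)$ and $f\in H^l(\Sigma)$ vanish
for $t<t_0$, then there is a unique $u\in H^l(X)$ that vanishes for $t<t_0$ and satisfies
$\square_gu=F$ and $u|_\Sigma=f$. Moreover,
\[
 \norm{u}_{H^l(X)}\leq C\big(\norm{F}_{H^{l-1}(X)}+\norm{f}_{H^l(\Sigma)}\big),
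\]
with $C$ independent of $t_0$. If $F$ and $f$ are smooth, then so is $u$, and
\begin{equation}\label{eq:speed}
 \supp u\subset J^+(\supp F\cup\supp f).
\end{equation}
\end{proposition}

This is \cite[Theorem 24.1.1]{Hor} on $\R\times\Omega$, except for the standard inclusion
\eqref{eq:speed}, for which see Appendix~\ref{app:speed}. When $f=0$ we write $u=SF$. When
$F=0$ and $f\in C_c^\infty(\Sigma^\circ)$, we call $u$ the \emph{forward wave} with boundary
value $f$. Reversing time gives the \emph{backward wave}, which vanishes near $t=T$ and is
supported in $J^-(\supp f)$.

\begin{lemma}[Integral estimate]\label{lem:integral}
Let $v_0$ be a fixed backward wave. Under the assumptions of Theorem~\ref{thm:main}, all
forward waves $v_1,\dots,v_m$, with boundary values $f_1,\dots,f_m$, satisfy
\begin{equation}\label{eq:integral}
 \Big|\int_X(q_1-q_2)\,v_0v_1\cdots v_m\,dV_g\Big|
 \leq C\delta\prod_{j=1}^m\norm{f_j}_{H^k(\Sigma)} .
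\end{equation}
The constant depends on $v_0$ but not on $v_1,\dots,v_m$.
\end{lemma}

\begin{proof}
We may assume that $\norm{f_j}_{H^k(\Sigma)}=1$. For $\zeta\in\mathbb C^m$, put
$\abs\zeta=\max_j\abs{\zeta_j}$, $f_\zeta=\sum\zeta_jf_j$ and $v_\zeta=\sum\zeta_jv_j$. Choose
$t_0>0$ so that all $f_j$ vanish for $t<t_0$, and work in the algebra of functions in
$H^k(X)$ that vanish there.

By Proposition~\ref{prop:linear}, there is $\kappa\in(0,\eps_0/m)$, depending only on the a
priori data, such that the maps
\[
 u\mapsto v_\zeta-S(q_lu^m),\qquad l=1,2,\quad \abs\zeta<\kappa,
\]
send a small ball about $0$ into itself and have Lipschitz constant at most $1/2$ on it.
Their fixed points $u_l(\zeta)$ are the small solutions of \eqref{eq:main} with $q=q_l$ and
$f=f_\zeta$. The Picard iterates starting from $0$ are polynomials in $\zeta$, and they
converge uniformly. Hence $u_l$ is holomorphic in $\zeta$, and
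$u_l=v_\zeta+O(\abs\zeta^m)$ in $H^k(X)$. It follows that
\[
 G(\zeta):=\int_Xv_0\,(q_1u_1^m-q_2u_2^m)\,dV_g
 =\int_X(q_1-q_2)\,v_0v_\zeta^m\,dV_g+O(\abs\zeta^{2m-1})
\]
is holomorphic for $\abs\zeta<\kappa$. Its Taylor coefficient of $\zeta_1\cdots\zeta_m$ is
$m!$ times the integral in \eqref{eq:integral}.

The function $u_1-u_2\in H^2(X)$ vanishes on $\Sigma$ and near $t=0$, and $v_0$ vanishes near
$t=T$. Green's formula therefore gives
\[
 G(\zeta)=-\int_Xv_0\,\square_g(u_1-u_2)\,dV_g
 =\int_\Sigma v_0\,\big(\Lambda_1(f_\zeta)-\Lambda_2(f_\zeta)\big)\,dS .
\]
Since $v_0|_\Sigma\in C_c^\infty(\Sigma^\circ)$, integration against it is a bounded
functional on $H^r(\Sigma)$. Thus $\abs G\leq C\delta$ by \eqref{eq:hyp}, and Cauchy's
inequality bounds the Taylor coefficient by $C\delta\kappa^{-m}$.
\end{proof}

\section{Geometric optics beams}\label{sec:beams}

The light cones issuing from a timelike curve through $\gamma(0)$ provide a real phase along
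a ray $\gamma$.

\begin{lemma}[Light cone coordinates]\label{lem:coordinates}
Let $\gamma$ be an incoming or outgoing ray and let $0<\rho_0<1$. Near $\gamma([\rho_0,1])$
there are coordinates $(\rho,y)\in\R\times\R^n$ in which $\gamma(\rho)=(\rho,0)$ and
$\nabla y_1=\p_\rho$.
\end{lemma}

\begin{proof}
Take a timelike geodesic $\alpha$ with $\alpha(0)=\gamma(0)$ and
$g(\dot\alpha(0),\dot\gamma(0))=1$. The null vectors $\xi$ at $\gamma(0)$ with
$g(\dot\alpha(0),\xi)=1$ form an $(n-1)$-sphere. Parametrize this sphere near
$\dot\gamma(0)$ by $(y_2,\dots,y_n)$ near $0$, and let $\xi(y)$ be the parallel transport of
the corresponding vector along $\alpha$ to $\alpha(y_1)$. Set
\[
 \Psi(\rho,y)=\exp_{\alpha(y_1)}\big(\rho\,\xi(y)\big).
\]
The curves $\Psi(\cdot,y)$ are null geodesics, so
$\p_\rho\, g(\Psi_\rho,\Psi_{y_i})=\frac12\p_{y_i}\,g(\Psi_\rho,\Psi_\rho)=0$. Evaluating at
$\rho=0$, we find
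\begin{equation}\label{eq:gauss}
 g(\Psi_\rho,\Psi_\rho)=0,\qquad g(\Psi_\rho,\Psi_{y_1})=1,\qquad
 g(\Psi_\rho,\Psi_{y_i})=0\quad(i\geq2).
\end{equation}

Let $y=0$ and $0<\rho\leq1$. The vectors $\Psi_\rho,\Psi_{y_2},\dots,\Psi_{y_n}$ are the
images of the independent vectors $\xi,\rho\p_{y_2}\xi,\dots,\rho\p_{y_n}\xi$ under the
differential of $\exp_{\gamma(0)}$, which is invertible by (R2). By \eqref{eq:gauss} they are
orthogonal to $\Psi_\rho$, whereas $\Psi_{y_1}$ is not. Hence $d\Psi$ is invertible on
$[\rho_0,1]\times\{0\}$. Also $\Psi$ is injective on this compact set, because $t$ is strictly
monotone along $\gamma$. So $\Psi$ is a diffeomorphism near it. In the resulting coordinates,
\eqref{eq:gauss} reads $g(\p_\rho,\cdot)=dy_1$.
\end{proof}

For $\rho_1>1$ close to $1$ and small $\eta>0$, these coordinates define a compact
\emph{tube} $\T$ with two \emph{ends} $E$ and $K$:
\begin{gather*}
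 \T=\{\rho_0\leq\rho\leq\rho_1,\ \abs y\leq\eta\},\\
 E=\T\cap\{\rho\leq\rho_0+\eta\},\qquad K=\T\cap\{\rho\geq\rho_1-\eta\}.
\end{gather*}
We call the tube \emph{admissible} if $\T\subset\{0<t<T\}$, $E\subset\Ext$ and
$p\notin E\cup K$.

\begin{proposition}[Beams]\label{prop:beams}
Let $\T$ be an admissible tube around an incoming ray. There are $C,\lambda_0>0$ such that,
for all $y_*\in\R^n$ with $\abs{y_*}\leq\eta/2$ and all $\lambda\in(0,\lambda_0]$, there is
$w\in C_c^\infty(N)$ with the following properties.
\begin{itemize}
\item[(i)] The function $w$ is supported in $\T\cap\{\abs{y-y_*}\leq\lambda\}$, and
$\abs w\leq C$. At the points of $\T\setminus(E\cup K)$ with $\abs{y-y_*}\leq\lambda/2$, we
have $\abs w\geq1/C$.
\item[(ii)] The trace $f=w|_\Sigma\in C_c^\infty(\Sigma^\circ)$ satisfies
$\norm f_{H^k(\Sigma)}^4\leq C\lambda^{n+2-D}$.
\item[(iii)] The forward wave $v$ with boundary value $f$ satisfies
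$\abs{v-w}\leq C\lambda^{n+2}$ on $X\setminus J^+(K)$.
\end{itemize}
For an outgoing ray the same holds with the backward wave and with $J^-(K)$.
\end{proposition}

\begin{proof}
By time reversal it suffices to treat an incoming ray. Let $\mu=\abs{\det g}^{1/4}$ in the
coordinates $(\rho,y)$. The vector field $\nabla y_1=\p_\rho$ is null, and its divergence is
$2\mu^{-1}\p_\rho\mu$. Hence, for any $\tau>0$ and smooth $a$,
\begin{equation}\label{eq:wkb}
 \square_g(e^{i\tau y_1}a)=e^{i\tau y_1}\big(\square_ga-2i\tau\mu^{-1}\p_\rho(\mu a)\big).
\end{equation}
Fix $\psi\in C_c^\infty(\{\abs y<1\})$ with $\psi=1$ for $\abs y\leq1/2$. For
$\lambda<\min(1,\eta/2)$, define on $\T$
\[
 a_0=\frac1\mu\,\psi\Big(\frac{y-y_*}\lambda\Big),\qquad
 a_{l+1}(\rho,y)=\frac1{2i\mu(\rho,y)}\int_1^\rho(\mu\,\square_ga_l)(\rho',y)\,d\rho' .
\]
By induction, $a_l$ is supported in $\{\abs{y-y_*}\leq\lambda\}$ and
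$\norm{a_l}_{C^j}\leq C_{j,l}\,\lambda^{-2l-j}$. We choose
\[
 \tau=\lambda^{-2-1/(4k)},\qquad\text{so that}\qquad
 \norm{\tau^{-l}a_l}_{C^j}\leq C_{j,l}\,\lambda^{l/(4k)}\tau^j .
\]
Fix $\chi\in C_c^\infty((\rho_0,\rho_1))$ with $\chi=1$ on $[\rho_0+\eta,\rho_1-\eta]$, put
$A=4k(2k+n+5)$, and let
\[
 w=\chi(\rho)\,e^{i\tau y_1}\sum_{l=0}^A\tau^{-l}a_l .
\]
The sum equals $a_0+O(\lambda^{1/(4k)})$, which gives (i) for small $\lambda_0$.

The support of $w$ is covered by $C/\lambda$ balls of radius $\lambda$, and each of them
meets $\Sigma$ in a set of area at most $C\lambda^n$. Since $\norm w_{C^k}\leq C\tau^k$, we get
\[
 \norm f_{H^k(\Sigma)}^4\leq C\tau^{4k}\lambda^{2(n-1)}=C\lambda^{2n-3-8k}
 =C\lambda^{n+2-D}.
\]
This is (ii).

When \eqref{eq:wkb} is applied to the sum, the terms telescope. Thus $\square_gw=R+R'$, where
$R'$ collects the terms containing a derivative of $\chi$, and
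\[
 R=\chi e^{i\tau y_1}\tau^{-A}\square_ga_A,\qquad
 \norm R_{C^k}\leq C\tau^k\lambda^{A/(4k)-2}\leq C\lambda^{n+2}.
\]
The function $w-v$ vanishes on $\Sigma$ and near $t=0$, so $w-v=SR+SR'$ on $X$. By
Proposition~\ref{prop:linear} and the Sobolev embedding, $\abs{SR}\leq C\lambda^{n+2}$.
Finally, $R'$ is supported in $E\cup K$, and $E$ does not meet $X$. Hence $SR'=0$ outside
$J^+(K)$ by \eqref{eq:speed}. This proves (iii).
\end{proof}

\section{Separation of rays}\label{sec:rays}

\begin{lemma}[Three rays]\label{lem:rays}
At each $p\in W$ there are an outgoing ray $\gamma_0$ and incoming rays $\gamma_1,\gamma_2$
whose tangents at $p$ are pairwise non-parallel. For all $\rho_1>1$ close to $1$, they satisfy
\begin{itemize}
\item[(a)] $\gamma_1([0,\rho_1])\cap\gamma_2([0,\rho_1])=\{p\}$,
\item[(b)] $\gamma_0([0,\rho_1])\cap J^+(\gamma_j(\rho_1))=\emptyset$ for $j=1,2$.
\end{itemize}
\end{lemma}

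\begin{proof}
Note that $0<t(p)<T$. The open set $I^-(p)$ meets $\Sigma$, and
$\Sigma\subset\overline{\Ext}$. So $I^-(p)\cap\Ext$ projects onto a non-empty open subset of
$M\setminus\Omega$. For $x'$ in this subset, let
\[
 t_*=\sup\{t:(t,x')\leq p\}\in(0,t(p)],\qquad z=(t_*,x')\in\Ext .
\]
By (G1) we have $z\leq p$ and $z\not\ll p$, and $z\neq p$ because $p\in X$. By (G2), a null
geodesic runs from $z$ to $p$. If we parametrize it so that $\gamma(0)$ lies slightly after
$z$ and $\gamma(1)=p$, it is an incoming ray.

Since $n\geq2$, the projections of finitely many geodesics have measure zero in $M$ and
cannot contain all such $x'$. Hence incoming rays arrive at $p$ from infinitely many
directions. Reversing time, we also obtain an outgoing ray $\gamma_0$. We can therefore choose
$\gamma_1$ and $\gamma_2$ so that the three tangents are pairwise non-parallel.

By (R1), a common point of $\gamma_1([0,1))$ and $\gamma_2([0,1))$ would force the two rays
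to have parallel tangents at $p$. Curves with non-parallel tangents at $p$ do not meet again
just after $p$. Since $t$ increases along both rays, this proves (a).

If (b) fails, then $\gamma_j(\rho_1)\leq\gamma_0(0)$, because $\gamma_0$ is past-directed. We
obtain a causal curve from $p$ to $\gamma_0(0)$ that starts along $\gamma_j$. By (R1) this
curve is $\gamma_0$ traversed backwards, which again contradicts the choice of tangents.
\end{proof}

\section{Proof of the stability estimate: Theorem \ref{thm:main}}\label{sec:proof}

Since $W$ is compact, it suffices to show that each $p\in W$ has a neighbourhood $V$ with
\begin{equation}\label{eq:local}
 \abs{(q_1-q_2)(x_0)}\leq C\delta^{1/D}\qquad\text{for all }x_0\in V\cap X .
\end{equation}
All choices in Steps 1 and 2 depend only on $p$ and the a priori data.

\subsection{Step 1: Three tubes}

Take the rays of Lemma~\ref{lem:rays}. Choose $\rho_0\in(0,1)$ so small that
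$\gamma_j(\rho_0)\in\Ext$ for $j=0,1,2$, and let $(\rho,y^{(j)})$ be the coordinates of
Lemma~\ref{lem:coordinates} along $\gamma_j$. Choose $\rho_1>1$ so close to $1$ that (a) and
(b) hold, and that each $\gamma_j([\rho_0,\rho_1])$ lies in its coordinate chart and in
$\{0<t<T\}$.

The kernel of $dy^{(j)}$ at $p$ is spanned by $\dot\gamma_j(1)$, so $(y^{(1)},y^{(2)})$ is an
immersion at $p$. Hence $p$ has a neighbourhood $U$ such that
\begin{equation}\label{eq:immersion}
 \dist(x,x_0)\leq C\sum_{j=1,2}\abs{y^{(j)}(x)-y^{(j)}(x_0)},\qquad x,x_0\in U .
\end{equation}

Let $\T_j$ be the tube around $\gamma_j$, with ends $E_j$ and $K_j$, and put
\[
 Z=J^+(K_1\cup K_2).
\]
As $\eta\to0$, the sets $\T_j$, $E_j$ and $K_j$ shrink to $\gamma_j([\rho_0,\rho_1])$,
$\gamma_j(\rho_0)$ and $\gamma_j(\rho_1)$. We can therefore fix $\eta$ so small that the three
tubes are admissible and
\begin{equation}\label{eq:tubes}
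 \T_1\cap\T_2\subset U,\qquad \T_0\cap Z=\emptyset,\qquad p\notin J^-(K_0).
\end{equation}
Indeed, the first condition follows from (a) by compactness. The second follows from (b) by
compactness and the closedness of $\leq$. The third holds because $t(\gamma_0(\rho_1))<t(p)$.

\subsection{Step 2: Two fixed waves}

We have $p\in\T_0$, so $p$ lies in neither $J^+(K_1)$ nor $J^-(K_0)$. Apply
Proposition~\ref{prop:beams} to $\T_0$ and to $\T_1$, with $y_*=0$ and one fixed small value
of $\lambda$. By (i) and (iii), this gives a backward wave $v_0$ and a forward wave $\hat v$
that are both non-zero at $p$. The support of $v_0$ lies in $J^-(\T_0)$. A point of
$J^-(\T_0)\cap Z$ would have a point of $\T_0\cap Z$ in its causal future, so
\eqref{eq:tubes} yields
\begin{equation}\label{eq:vanish}
 v_0=0\quad\text{on }X\cap Z .
\end{equation}

Choose a neighbourhood $V$ of $p$ such that $\abs{v_0\hat v^{m-4}}\geq1/C$ on $V\cap X$. We
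take it so small that $\overline V$ is a compact subset of the interior of
$(\T_j\setminus(E_j\cup K_j))\cap\{\abs{y^{(j)}}\leq\eta/2\}$ for $j=1,2$. Set
\[
 Q=(q_1-q_2)\,v_0\,\hat v^{m-4},\qquad\text{so that}\qquad\norm Q_{C^1(X)}\leq C .
\]

\subsection{Step 3: Approximation of a delta distribution}

Let $x_0\in V\cap X$ and $0<\lambda\leq\lambda_0$. From now on, the constants and the small
number $\lambda_0$ are also independent of $x_0$ and $\lambda$. For $j=1,2$, let $w_j$ and
$v_j$ be given by Proposition~\ref{prop:beams} for $\T_j$ with $y_*=y^{(j)}(x_0)$, and put
\[
 \Phi=\abs{w_1w_2}^2\geq0 .
\]
By (i), \eqref{eq:tubes} and \eqref{eq:immersion}, the function $\Phi$ is supported in the
ball $B(x_0,C\lambda)$. By (i) again, $\Phi\geq1/C$ on $B(x_0,\lambda/C)$. Since $X$ is a
compact Lipschitz domain, it follows that
\[
 \int_X\Phi\,dV_g\geq\lambda^{n+1}/C,
\]
even if $x_0$ lies on or near $\Sigma$. On $X\cap\supp\Phi$ we have
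$\abs{Q-Q(x_0)}\leq C\lambda$. Therefore
\begin{equation}\label{eq:delta}
 \abs{Q(x_0)}\leq C\lambda+C\lambda^{-n-1}\Big|\int_XQ\,\Phi\,dV_g\Big| .
\end{equation}

\subsection{Step 4: Choosing the width}

On $X\cap Z$ we have $Q=0$ by \eqref{eq:vanish}. On $X\setminus Z$, properties (i) and (iii)
give $\big|\abs{v_1v_2}^2-\Phi\big|\leq C\lambda^{n+2}$. Now apply Lemma~\ref{lem:integral} to
the forward waves $v_1,v_2,\overline v_1,\overline v_2$ and $m-4$ copies of $\hat v$. Using
(ii), we obtain
\[
 \Big|\int_XQ\,\Phi\,dV_g\Big|
 \leq C\lambda^{n+2}+\Big|\int_XQ\,\abs{v_1v_2}^2\,dV_g\Big|
 \leq C\lambda^{n+2}\big(1+\delta\lambda^{-D}\big).
\]
Inserting this in \eqref{eq:delta} and dividing by $\abs{v_0\hat v^{m-4}}(x_0)$ gives
\[
 \abs{(q_1-q_2)(x_0)}\leq C\lambda\big(1+\delta\lambda^{-D}\big).
\]
The choice $\lambda=\lambda_0(\delta/L)^{1/D}$ proves \eqref{eq:local}, and hence
Theorem~\ref{thm:main}. \qed

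\begin{remark}[Real boundary values]\label{rem:real}
Suppose that \eqref{eq:hyp} is known only for real $f$. Then Theorem~\ref{thm:main} holds
with any exponent less than $1/D$, and so by \eqref{eq:sigma} with $\sigma(s,m)$.

To see this, take real $f_1,\dots,f_m$ in the proof of Lemma~\ref{lem:integral}. Then
$\abs G\leq C$ for $\abs\zeta<\kappa$, and $\abs G\leq C\delta$ when $\zeta$ is also real. Fix
an integer $\ell>m$. For $\eps\leq\kappa/2$, the Taylor polynomial of $G$ of degree $\ell-1$ is
bounded by $C(\delta+\eps^\ell)$ on $[-\eps,\eps]^m$. By rescaling and the equivalence of norms
on polynomials of this degree, its coefficient of $\zeta_1\cdots\zeta_m$ is at most
$C\eps^{-m}(\delta+\eps^\ell)$. Taking $\eps=\frac\kappa2(\delta/L)^{1/\ell}$ gives
\eqref{eq:integral} with $\delta^{1-m/\ell}$ in place of $\delta$. This extends to complex
$f_j$ by multilinearity, and the rest of the proof is unchanged.
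\end{remark}

\appendix
\section{Finite speed of propagation}\label{app:speed}

\begin{proof}[Proof of \eqref{eq:speed}]
We may assume that $u$ is real. The set $X'=X\setminus J^+(\supp F\cup\supp f)$ is relatively
open by (G1), and it contains $J^-(x)\cap X$ whenever it contains $x$. Consider the usual
energy density and energy current,
\[
 \mathcal E=\tfrac12\big(\beta^{-1}(\p_tu)^2+\abs{\nabla_hu}_h^2\big),\qquad
 Y=\tfrac12\,g(\nabla u,\nabla u)\,\p_t-(\p_tu)\nabla u .
\]
Direct calculation gives
\[
 dt(Y)=\mathcal E,\qquad g(Y,Y)=-\tfrac\beta4\,g(\nabla u,\nabla u)^2,\qquad
 \dv Y=(\p_tu)\,\square_gu+O(\mathcal E).
\]
So at each point $Y$ is zero or future-directed causal. For large $b$, we also have
$\dv(e^{-bt}Y)\leq-e^{-bt}\mathcal E$ on $X'$.

The field $Y$ vanishes near $t=0$. It is tangent to $\Sigma$ in $X'$, because $\p_tu=0$ on
$\Sigma\cap X'$. Hence the backward flow of $e^{-bt}Y$ starting at $x\in X'$ stays in the
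compact set $J^-(x)\cap X\subset X'$. Its time-one map is thus an injective map of $X'$ into
itself. The Jacobian of this map is at least $1$, and it exceeds $1$ where $\mathcal E>0$.
Since $X'$ has finite volume, $\mathcal E=0$ on $X'$. Integrating $\p_tu=0$ from $t=0$ shows
that $u=0$ on $X'$.
\end{proof}

\end{document}
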